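\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\KM}{\mathrm{KM}}
\newcommand{\GBC}{\mathrm{GBC}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathcal N}
\newcommand{\GG}{\mathcal G}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\otp}{\operatorname{otp}}

\title[Class choice over Kelley--Morse universes]{Parameter-free class choice can fail over every countable Kelley--Morse universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

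\begin{document}

\begin{abstract}
Gitman, Hamkins and Johnstone used a Mahlo cardinal to build a model of Kelley--Morse set theory $\KM$ in which a parameter-free first-order instance of class choice fails. We give one parameter-free $\Pi_1$ formula for which $\omega$-indexed class choice can be made to fail over the sets of \emph{any} countable model of $\KM$, by changing only the classes. So no large cardinal is needed, and no consistent axioms about sets restore this instance. The complexity $\Pi_1$ is optimal, and the index sets on which choice succeeds can form any definable ideal.

We also settle two problems left open by those authors. The ultrapower of a model of $\KM$ by a normal measure need not satisfy $\KM$. The dependent class choice schemes of regular lengths form a strict hierarchy, even over $\KM$ with full class choice.
\end{abstract}

\maketitle

\section{Introduction}

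Kelley--Morse set theory $\KM$ is G\"odel--Bernays set theory with global choice, $\GBC$, together with comprehension for all formulas. For a class $Z$, write $Z_x=\{y:(x,y)\in Z\}$ and $Z\res\xi=Z\cap(\xi\times V)$. If $\theta$ is an ordinal or $\Ord$, the schemes of \emph{class choice} and \emph{dependent class choice} of length $\theta$ are
\begin{align*}
\CC_\theta:&\quad \forall\xi{<}\theta\,\exists X\,\psi(\xi,X)\ \to\ \exists Z\,\forall\xi{<}\theta\,\psi(\xi,Z_\xi),\\
\DC_\theta:&\quad \forall\xi{<}\theta\,\forall X\,\exists Y\,\psi(\xi,X,Y)\ \to\ \exists Z\,\forall\xi{<}\theta\,\psi(\xi,Z\res\xi,Z_\xi).
\end{align*}
Here $\psi$ is any formula, with parameters. Each scheme implies its shorter versions, and $\DC_\theta$ implies $\CC_\theta$. By global choice, $\CC_\Ord$ is the full class choice scheme. The theory $\KM+\CC_\Ord$ is called $\KM^+$.

A formula is \emph{first-order} if it has no class quantifiers. The notations $\Sigma_n$ and $\Pi_n$ refer to the L\'evy hierarchy, with $x\in X$ counted as atomic. A \emph{$\KM$-expansion} of $M\models\ZFC$ is a model $(M,\mathcal S)$ of $\KM$. A \emph{$\KM$-universe} is a countable $M$ that has a $\KM$-expansion. Models need not be well-founded.

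\subsection*{Previous results}
Gitman, Hamkins and Johnstone \cite{GHJ} obtained the following models of $\KM$.
\begin{enumerate}
\item From a Mahlo cardinal, a model in which a parameter-free first-order instance of $\CC_\omega$ fails. From the same hypothesis, a model in which $\CC_\theta$ holds for all ordinals $\theta$ but a parameter-free first-order instance of $\CC_\Ord$ fails. The sets of these models are specially prepared: a sequence of Suslin trees is coded into the continuum function. If a class parameter is allowed, an inaccessible suffices.
\item From an inaccessible, a model of parameter-free $\CC_\Ord$ in which a $\Pi^1_1$ instance of $\CC_\Ord$ fails.
\item From an inaccessible, a model whose ultrapower by an ultrafilter on $\omega$ does not satisfy $\KM$.
\item From a measurable with an inaccessible above it, a model showing that the $\Sigma^1_1$ formulas are not closed under bounded set quantifiers.
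\end{enumerate}
They ask whether the ultrapower by a normal measure always satisfies $\KM$ \cite[\S6]{GHJ}.

Gitman, Hamkins and Karagila \cite{GHK} showed that every countable model of $\KM$ extends to one with the same sets that has a function $F:\Ord\to\omega$ not constant on any stationary class. This gives a failure of $\CC_\omega$ without large cardinals, for a $\Pi_2$ formula with the generic class $F$ as a parameter.

Friedman and Gitman \cite{FG} showed that $\KM^+$ does not prove $\DC_\omega$. Whether the longer schemes $\DC_\theta$ can be separated from $\DC_\omega$, or from one another, is stated as open in \cite[\S7]{GHJ}. For related separations in $\ZFC$ without power set, see \cite{FGK,GM}.

\subsection*{New results}
An \emph{ideal} is a nonempty class of sets of ordinals that is closed under subsets and finite unions.

\begin{mainthm}\label{A}
There is a parameter-free $\Pi_1$ formula $\varphi(i,X)$ with the following property. Let $M$ be a $\KM$-universe, and let $I$ be an ideal definable in $M$ with parameters. Then $M$ has a $\KM$-expansion in which, for every class $A$ of ordinals,
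\[
\exists Z\,\forall i{\in}A\ \varphi(i,Z_i)\quad\Longleftrightarrow\quad A\text{ is a set belonging to }I.
\]
This expansion satisfies $\DC_\theta$ for every ordinal $\theta$ such that $I$ is closed in $M$ under unions of $\theta$-sequences.
\end{mainthm}

Taking $I$ to consist of the sets of size less than $\lambda$ strengthens both results in (1).

\begin{corollary}\label{cor:main}
Let $M$ be a $\KM$-universe, and let $\lambda$ be an infinite regular cardinal of $M$ or $\Ord$. Then $M$ has a $\KM$-expansion satisfying $\DC_\theta$ for all $\theta<\lambda$, together with
\[
\Phi_\lambda:\qquad \forall i{<}\lambda\,\exists X\,\varphi(i,X)\ \wedge\ \neg\exists Z\,\forall i{<}\lambda\,\varphi(i,Z_i).
\]
\end{corollary}

By the completeness theorem, $\KM+\Phi_\omega$ is therefore conservative over $\KM$ for sentences about sets. In particular, it is equiconsistent with $\KM$. The same instance of class choice remains unprovable if we add $V=L$, large cardinal axioms, or any other axioms about sets that are consistent with $\KM$.

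The complexity cannot be lowered, because $\GBC$ proves all $\Sigma_1$ instances of $\CC_\Ord$, even with class parameters. Indeed, a $\Sigma_1$ formula true of $X$ is true of $X\cap t$ for any transitive set $t$ containing its set parameters and existential witnesses. Global choice then selects among these sets.

Theorem~\ref{A} also strengthens (3) and (4).

\begin{corollary}\label{cor:ult}
Every $\KM$-universe has a $\KM$-expansion whose internal ultrapower by \emph{every} nonprincipal ultrafilter fails comprehension for the parameter-free $\Sigma^1_1$ formula ``$i$ is an ordinal and $\exists X\,\varphi(i,X)$''.
\end{corollary}

So the question about normal measures has a negative answer, provided only that $\KM$ is consistent with a measurable cardinal.

\begin{corollary}\label{cor:complexity}
Let $\Gamma$ be a collection of sentences about sets that is consistent with $\KM$. Then $\forall n{\in}\omega\,\exists X\,\varphi(n,X)$ is not equivalent over $\KM+\Gamma$ to any $\Sigma^1_2$ sentence.
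\end{corollary}

Our second theorem separates the schemes of different lengths. Let $\infty$ be a symbol above $\Ord$.

\begin{mainthm}\label{B}
Let $M$ be a $\KM$-universe. Let $\lambda\le\mu$, where each is an infinite regular cardinal of $M$ or $\Ord$, and $\mu=\infty$ is also allowed. Then $M$ has a $\KM$-expansion in which, for all $\theta\le\Ord$,
\[
\DC_\theta\text{ holds}\iff\theta<\lambda,\qquad\qquad
\CC_\theta\text{ holds}\iff\theta<\mu.
\]
The failing instances are first-order with one class parameter.
\end{mainthm}

For example, $\KM^++\DC_\omega$ does not prove $\DC_{\omega_1}$, and $\KM^+$ with $\DC_\theta$ for all ordinals $\theta$ does not prove $\DC_\Ord$. Both statements need only the consistency of $\KM$. The case $\lambda=\omega$, $\mu=\infty$ recovers the Friedman--Gitman separation. No other pattern of least failures is possible: a least failing length is regular, since a sequence of singular length $\theta$ can be chosen in $\operatorname{cf}\theta$ shorter blocks.

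Finally, we strengthen (2).

\begin{mainthm}\label{C}
Every $\KM$-universe has a $\KM$-expansion in which $\CC_\Ord$ holds for all formulas having only set parameters, but $\CC_\omega$ fails for a first-order formula with a class parameter.
\end{mainthm}

\subsection*{Methods and credit}
Since the sets cannot be changed, we cannot code a generic parameter into them. Instead we define in $\ZFC$ a partition of the ordinals whose pieces are all fat, in the sense of \cite{AS}, with respect to a minimal family of classes. The definition is modelled on Jensen's proof of $\diamondsuit$ in $L$ \cite{Jensen}. We then shoot clubs symmetrically, following \cite{AS,Karagila,GHK}. The $\Pi_1$ formula comes from the classical connection between nonreflecting stationary sets and transversals.

Theorems~\ref{B} and~\ref{C} use a closed forcing related to almost disjoint coding \cite{JS} and to Kurepa tree coding (see \cite{Luecke}). The supports adapt those of Jensen's model of countable choice without dependent choice; see \cite[Chapter 8]{Jech} and \cite{FGK}.

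\section{Grounds and symmetric extensions}

\subsection{Grounds}
The theory $\ZF^-$ is $\ZF$ without power set, formulated with Separation and Collection. In this theory we call $\kappa$ \emph{inaccessible} if $V_\kappa$ exists, satisfies $\ZFC$, and contains every function from one of its elements into $V_\kappa$. In that case, for every $g:V_\kappa\to\kappa$, the limit ordinals $\alpha$ with $g[V_\alpha]\subseteq\alpha$ form a club in $\kappa$. This requires no well-ordering of $V_\kappa$. Limit ordinals are nonzero throughout.

We use the following known result.

\begin{fact}[Marek--Mostowski \cite{MM}; see {\cite[Chapter 2]{W}}]\label{fact}
If $M$ is a $\KM$-universe, there is a countable $W^*\models\ZF^-$ with an inaccessible $\kappa$ such that $V_\kappa^{W^*}=M$ and $W^*$ contains a bijection $\kappa\to V_\kappa$.
\end{fact}

This combines two theorems. Every model of $\KM$ has a submodel of $\KM^+$ with the same sets. Every model of $\KM^+$ unrolls to a model of $\ZFC^-$ with an inaccessible $\kappa$, whose $V_\kappa$ consists of the original sets.

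For transitive $X$, let $L_0(X)=X$, and continue the constructible hierarchy as usual. We use the standard fact that, in $\ZF^-$, the class $L(X)$ satisfies $\ZF^-$ and defines from $X$ a surjection of $\Ord\times X^{<\omega}$ onto itself.

A \emph{ground for $M$} is a countable $W\models\ZF^-$ with an inaccessible $\kappa$ such that $V_\kappa^W=M$, and with a surjection
\[
F:\Ord^W\times V_\kappa\to W
\]
definable in $W$ from parameters. It is \emph{minimal} if it satisfies
\begin{equation}\label{min}
V=L(V_\kappa),\text{ and }L_\gamma(V_\kappa)\not\models\ZF^-\text{ for every limit }\gamma.
\end{equation}

\begin{lemma}\label{grounds}
Every $\KM$-universe has a minimal ground. It also has a ground with a definable well-ordering of its universe.
\end{lemma}

\begin{proof}
Work in $W^*$. If there is a limit $\gamma$ with $L_\gamma(V_\kappa)\models\ZF^-$, take the first such level. Otherwise take $L(V_\kappa)$. The result is a minimal ground, because the hierarchy and satisfaction are absolute to transitive models of $\ZF^-$. For the second assertion, take $L(V_\kappa\cup\{e\})$, where $e:\kappa\to V_\kappa$ is a bijection.
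\end{proof}

Once a ground is fixed, all constructions not involving a generic filter take place inside it. Words such as ``finite'' and ``formula'' then have their internal meanings, except that formulas of the forcing language are standard. We identify $\Ord^M$ with $\kappa$.

\subsection{Symmetric extensions}
Fix a ground $W$ and the following data in it.
\begin{itemize}
\item A partial order $\PP\subseteq V_\kappa$ with a greatest element, which is \emph{distributive}: the intersection of any sequence of fewer than $\kappa$ dense open sets is dense.
\item A set $J\subseteq V_\kappa$, and a definable group $\GG$ of permutations of $J$ that acts definably on $\PP$ by automorphisms.
\item A nonempty definable family of subsets of $J$, called \emph{supports}, closed under finite unions and under the action of $\GG$.
\end{itemize}
Let $\fix(a)$ be the pointwise stabilizer of $a$ in $\GG$.

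A \emph{name} is a set $\dot X\subseteq\PP\times V_\kappa$ in $W$. Put $\pi\dot X=\{(\pi p,x):(p,x)\in\dot X\}$. The name is \emph{supported by} a support $a$ if every $\pi\in\fix(a)$ fixes it, and it is \emph{symmetric} if it has a support. If $a$ supports $\dot X$, then $\pi[a]$ supports $\pi\dot X$, and $a$ supports the obvious name for each section of $\dot X$. The \emph{join}
\[
\bigoplus_{z\in Q}\dot Y_z=\{(p,(z,x)):z\in Q,\ (p,x)\in\dot Y_z\}\qquad(Q\subseteq V_\kappa)
\]
is supported by any common support of the $\dot Y_z$.

Let $G$ be a $W$-generic filter on $\PP$; one exists because $W$ is countable. Put $\dot X_G=\{x\in M:\exists p\in G\ (p,x)\in\dot X\}$. Let $\NN$ be the family of values of symmetric names, and let $\NN^+$ be the family of values of all names. Every subset of $V_\kappa$ in $W$ belongs to $\NN$, and $G\in\NN^+$.

Define forcing for $(M,\NN)$ as follows. A condition $p$ forces $x\in\dot X$ if the conditions extending some $r$ with $(r,x)\in\dot X$ are dense below $p$. An atomic statement about sets is forced exactly when it is true. Connectives and quantifiers have the usual clauses, with set variables ranging over $V_\kappa$ and class variables over symmetric names.

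For each formula this relation is definable in $W$. Hence all dense sets used in the usual inductive proof of the truth lemma exist by Separation. So a statement holds in $(M,\NN)$ if and only if some $p\in G$ forces it. Induction on formulas also gives
\[
p\Vdash\psi(\vec x,\dot X_1,\dots,\dot X_n)\iff \pi p\Vdash\psi(\vec x,\pi\dot X_1,\dots,\pi\dot X_n)\qquad(\pi\in\GG).
\]
Forcing for $(M,\NN^+)$ is the special case of the trivial group.

\begin{lemma}\label{sym}
Suppose that $\NN$ contains a surjection from $\Ord^M$ onto $M$.
\begin{enumerate}
\item[(a)] Both $(M,\NN)$ and $(M,\NN^+)$ satisfy $\KM$.
\item[(b)] Suppose $\theta<\kappa$ and, in $W$, the union of every $\theta$-sequence of supports is a support. Then $(M,\NN)\models\DC_\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to treat $\NN$. Global choice holds by hypothesis. If $a$ supports the names of all class parameters of $\psi$, then it supports $\{(p,x):p\Vdash\psi(x)\}$. This gives comprehension.

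For replacement, let $p\in G$ force that $\dot H$ is a function, and let $b\in M$. For each $x\in b$, the conditions that force $x\notin\dom\dot H$ or decide $\dot H(x)$ are dense open below $p$. Since $b$ is well-orderable in $V_\kappa$, distributivity gives a $q\in G$ in all these sets. The values decided by $q$ form a function in $W$ from a subset of $b$ into $V_\kappa$. By inaccessibility, this function belongs to $M$.

(b) Suppose that the hypothesis of $\DC_\theta$ holds for $\psi$, and fix symmetric names for its class parameters. In $W$, consider a sequence
\[
u=\langle(q_\xi,v_\xi):\xi<\ell\rangle,\qquad \ell\le\theta,\quad q_\xi\in\PP,\quad v_\xi\in V_\kappa.
\]
We attempt to define pairs $(\dot Y^u_\xi,a^u_\xi)$ by recursion on $\xi<\ell$. At stage $\xi$, take $F(\zeta,v_\xi)$ for the least $\zeta$ such that this is a pair $(\dot Y,a)$, where $a$ supports $\dot Y$ and
\[
q_\xi\Vdash\psi\Bigl(\xi,\bigoplus_{\eta<\xi}\dot Y^u_\eta,\dot Y\Bigr).
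\]
The joins are symmetric by the hypothesis on supports. Call $u$ \emph{good} if the recursion succeeds at every $\xi<\ell$. The good sequences form a subset of $V_\kappa$ in $W$.

The class $U$ of good sequences with all $q_\xi\in G$ belongs to $\NN^+$. It contains the empty sequence. It also contains each sequence of limit length at most $\theta$ whose proper initial segments lie in $U$. By the truth lemma and the surjectivity of $F$, each member of $U$ of length less than $\theta$ has a one-step extension in $U$. Recursion with global choice in $(M,\NN^+)$ gives a $u\in U$ of length $\theta$. This $u$ belongs to $M$, so $\bigoplus_{\xi<\theta}\dot Y^u_\xi$ is a symmetric name in $W$. Its value is the required $Z$.
\end{proof}

\section{A definable partition of the ordinals}

Let $\alpha$ be a limit ordinal and $e:\alpha\to\alpha$. A \emph{defect} of $e$ is a triple $(i,\theta,C)$ such that $i,\theta<\alpha$, the set $C$ is club in $\alpha$, and there is no continuous strictly increasing function
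\[
\theta+1\longrightarrow C\cap e^{-1}\{i\}.
\]
We call $i$ the \emph{label} of the defect. Any such function would belong to $V_\alpha$. So being a defect is expressed by a bounded formula in the parameters $V_\alpha$ and $e$.

Work in $\ZFC$. Call $L_\beta(V_\alpha)$ an \emph{early level} for $\alpha$ if $\beta$ is a limit and no $L_\gamma(V_\alpha)$ with limit $\gamma\le\beta$ satisfies $\ZF^-$. Define $d:\Ord\to\Ord$ by recursion.
\begin{quote}
Suppose that $\alpha$ is an uncountable strong limit cardinal and some early level for $\alpha$ contains a defect of $d\res\alpha$. Take the first such level, and let $d(\alpha)$ be the least label of a defect of $d\res\alpha$ in that level. In all other cases let $d(\alpha)=0$.
\end{quote}
This definition has no parameters, and $d(\alpha)<\alpha$ for $\alpha>0$.

The definition is also local. For infinite $\alpha$ and $\rho=|V_\alpha|^+$, the level $L_\rho(V_\alpha)$ is the $L(V_\alpha)$ of $H_\rho$, so it satisfies $\ZF^-$. Thus all early levels for $\alpha$ belong to $H_\rho$. Consequently,
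\begin{equation}\label{local}
\text{if $\nu=\beth_\nu$, then the definition of $d$, evaluated in $V_\nu$, gives $d\res\nu$.}
\end{equation}

We need condensation in a form that does not assume $V_\kappa$ to be well-orderable.

\begin{lemma}[$\ZF^-$]\label{cond}
Let $\kappa$ be inaccessible, $\beta$ a limit ordinal, and $z$ a finite subset of $L_\beta(V_\kappa)$. For club many $\alpha<\kappa$ there are a limit $\bar\beta<\kappa$ and an elementary embedding
\[
j:L_{\bar\beta}(V_\alpha)\to L_\beta(V_\kappa)
\]
with the following properties: $z\subseteq\ran j$; $j$ is the identity on $V_\alpha$; $j(V_\alpha)=V_\kappa$; and $j$ sends each limit level below $\bar\beta$ to a limit level below $\beta$. In particular, if $j(\bar A)=A\subseteq V_\kappa$, then $\bar A=A\cap V_\alpha$.
\end{lemma}

\begin{proof}
Write $L_\gamma$ for $L_\gamma(V_\kappa)$. Let $\mathfrak A$ be $(L_\beta,\in)$ with constants for $V_\kappa$ and the members of $z$, and a predicate for $\{(\gamma,L_\gamma):\gamma<\beta\}$. Fix a definable surjection $F:\Ord\times V_\kappa\to L(V_\kappa)$.

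For each formula $\chi(x,\vec y)$ and each $v\in V_\kappa$, define a function $f_{\chi,v}$ on $\mathfrak A$. Its value at $\vec y$ is $F(\xi,v)$ for the least $\xi$ such that this is a witness to $\exists x\,\chi(x,\vec y)$ in $\mathfrak A$, and is $\varnothing$ if there is no such $\xi$. The closure of $V_\kappa$ under these functions is elementary in $\mathfrak A$. The terms describing its members are coded by elements of $V_\kappa$. Hence there is $h:V_\kappa\to L_\beta$ with $V_\kappa\subseteq\ran h\prec\mathfrak A$.

Close off under bounds for the ranks of $h$-indices of existential witnesses, the ranks of $h$-indices of elements of $V_\kappa$, and the ranks of those values of $h$ that lie in $V_\kappa$. This gives club many $\alpha$ for which $H=h[V_\alpha]$ satisfies
\[
H\prec\mathfrak A\quad\text{and}\quad H\cap V_\kappa=V_\alpha.
\]
Let $c$ be the transitive collapse of $H$, and let $\bar\beta=\otp(H\cap\beta)$. This is a limit ordinal. It is less than $\kappa$ because it is a surjective image of $V_\alpha$.

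We check by induction on $\gamma\in H\cap\beta$ that $c(L_\gamma)=L_{c(\gamma)}(V_\alpha)$. The case $\gamma=0$ is clear. For the successor step, $H\cap L_\gamma\prec L_\gamma$, and the members of $H\cap L_{\gamma+1}$ are exactly the sets definable over $L_\gamma$ from parameters in $H\cap L_\gamma$. At a limit $\gamma\in H$, and also at $\gamma=\beta$, elementarity gives $H\cap L_\gamma=\bigcup_{\eta\in H\cap\gamma}(H\cap L_\eta)$. Therefore $c[H]=L_{\bar\beta}(V_\alpha)$, and $j=c^{-1}$ is as required.
\end{proof}

\begin{lemma}[$\ZF^-$]\label{fat}
Suppose that $\kappa$ is inaccessible and \eqref{min} holds. Then the function $d:\kappa\to\kappa$, as defined in $V_\kappa$, has no defect.
\end{lemma}

\begin{proof}
Suppose it has one. Let $\beta$ be the least limit such that $L_\beta(V_\kappa)$ contains a defect of $d$, and let $(i,\theta,C)$ be a defect in that level with least label. Since $d$ is definable over $V_\kappa$, it belongs to that level. Apply Lemma~\ref{cond} with $z=\{d\}$. Let $\alpha>i$ be an uncountable strong limit cardinal in the resulting club, with associated $\bar\beta$ and $j$. Then $j(d\res\alpha)=d$ and $j(i)=i$.

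Each $L_\gamma(V_\alpha)$ with limit $\gamma\le\bar\beta$ is elementarily equivalent to a limit level over $V_\kappa$. By \eqref{min}, $L_{\bar\beta}(V_\alpha)$ is therefore early. By elementarity, it is the first limit level containing a defect of $d\res\alpha$, and the least label of a defect in it is $i$. Hence $d(\alpha)=i$.

Thus $C\cap d^{-1}\{i\}$ contains a club in $\kappa$. The first $\theta+1$ elements of that club show that $(i,\theta,C)$ is not a defect, a contradiction.
\end{proof}

\begin{lemma}[$\ZFC$]\label{nonrefl}
If $\kappa$ is inaccessible, then $d$ is zero on a club in $\kappa$.
\end{lemma}

\begin{proof}
Let $\beta$ be the least limit with $L_\beta(V_\kappa)\models\ZF^-$. This structure satisfies the hypotheses of Lemma~\ref{fat}. By that lemma and \eqref{local}, it contains $d\res\kappa$ but no defect of $d\res\kappa$. By Lemma~\ref{cond}, for club many $\alpha<\kappa$ there is a limit level over $V_\alpha$ that satisfies $\ZF^-$ and contains no defect of $d\res\alpha$. Every early level for $\alpha$ is included in this level, so $d(\alpha)=0$.
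\end{proof}

\section{The formula $\varphi$}

For an ordinal $i$ and a class $A$ of ordinals, put
\[
S_i=\{\alpha:d(\alpha)=i+1\},\qquad S_A=\bigcup_{i\in A}S_i,\qquad E=\{\alpha:d(\alpha)\ne0\}.
\]
The subscript $i$ always denotes a single index, and the subscripts $a,A$ denote collections of indices. The $S_i$ are pairwise disjoint subclasses of $E$. Every member of $E$ is an uncountable strong limit cardinal, and every member of $S_i$ exceeds $i$.

A \emph{transversal} of $S\subseteq E$ is an injective function $f$ on $S$ with $f(\alpha)\in V_\alpha$ for all $\alpha\in S$. Triples are coded as $(x,(y,z))$.

\begin{lemma}[$\GBC$]\label{trans}
If $S\subseteq E$ is disjoint from a club class, then $S$ has a transversal.
\end{lemma}

\begin{proof}
We first describe a gluing step. Let $\delta$ be a limit ordinal or $\Ord$. Suppose that $C$ is club in $\delta$ with $0\in C$, and that $f_\gamma$ is a transversal of $E\cap\gamma$ for each $\gamma<\delta$. For $\alpha\in(E\cap\delta)\setminus C$, let $\gamma<\alpha<\gamma'$ be consecutive members of $C$, and put
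\[
g(\alpha)=(0,\gamma,f_{\gamma'}(\alpha)).
\]
Since $\gamma$ determines $\gamma'$, this is a transversal of $(E\cap\delta)\setminus C$.

Next we show by induction that $E\cap\delta$ has a transversal for every ordinal $\delta$. The case $\delta=0$ is trivial. For $\delta=\alpha+1$, replace each old value $v$ by $(0,v)$, and send $\alpha$ to $(1,0)$ if $\alpha\in E$. Now let $\delta$ be a limit. We may assume that $E$ is unbounded in $\delta$, so $\delta$ is an uncountable strong limit cardinal.

If $\delta$ is regular, Lemma~\ref{nonrefl} gives a club in $\delta$ disjoint from $E$, and we glue along it. If $\delta$ is singular, glue along a club $C$ of order type $\operatorname{cf}\delta$ whose nonzero members exceed $\operatorname{cf}\delta$. Then send each $\alpha\in E\cap C$ to $(1,\otp(C\cap\alpha))$.

Finally, choose all the $f_\gamma$ by global choice, and glue along a club class disjoint from $S$.
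\end{proof}

Call a set $w$ a \emph{candidate} if it is transitive and satisfies the following finitely many statements:
\begin{itemize}
\item pairing, union and infinity hold, and there is no largest ordinal;
\item for each ordinal $\xi$, the sequence $\langle V_\zeta:\zeta\le\xi\rangle$ exists;
\item every set belongs to some $V_\xi$ and is in bijection with an ordinal.
\end{itemize}
Being a candidate is a bounded property of $w$. Call a candidate \emph{full} if it contains every subset of each of its elements. A full candidate computes its $V_\xi$ correctly. Hence the full candidates are exactly the $V_\nu$ with $\nu=\beth_\nu$.

Let $\varphi(i,X)$ be the conjunction of the following two statements.
\begin{enumerate}
\item[($\varphi$1)] If $(0,\alpha,v)\in X$ and $(0,\alpha',v)\in X$, then $\alpha=\alpha'$.
\item[($\varphi$2)] For every candidate $w$ with $i\in w$, at least one of the following holds:
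\begin{enumerate}
\item[(a)] there is $u\in w$ such that $\{x\in u:(1,w,x)\in X\}\notin w$;
\item[(b)] for every $\alpha\in w$ with $w\models\alpha\in S_i$, there is $v\in w$ such that $w\models v\in V_\alpha$ and $(0,\alpha,v)\in X$.
\end{enumerate}
\end{enumerate}
Thus $X$ must either show that $w$ is not full, or supply transversal values for the members of $S_i$ as computed in $w$.

This can be written as a $\Pi_1$ formula. For ($\varphi$1), quantify universally over the triples and their entries. For ($\varphi$2), quantify universally over $w$ and over a set $k$, under the bounded hypothesis that $k$ contains every triple in $2\times(w\cup\{w\})\times w$. Each assertion that such a triple belongs to $X$ then needs only a quantifier bounded by $k$. Clause (a) becomes
\[
\exists u{\in}w\ \forall y{\in}w\ \neg\bigl(y\subseteq u\wedge\forall x{\in}u\,(x\in y\leftrightarrow(1,w,x)\in X)\bigr),
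\]
and clause (b) uses only fixed formulas relativized to $w$. Both are bounded.

\begin{lemma}[$\GBC$]\label{phi}
For every class $A$ of ordinals, $\exists Z\,\forall i{\in}A\,\varphi(i,Z_i)$ holds if and only if $S_A$ is disjoint from a club class.
\end{lemma}

\begin{proof}
Suppose $Z$ is given. For $i\in A$, let $g(i,v)$ be the ordinal $\alpha$ with $(0,\alpha,v)\in Z_i$, if there is one. It is unique by ($\varphi$1). In all other cases put $g(i,v)=0$.

Let $i\in A$ and $\alpha\in S_i$. Apply ($\varphi$2) to $V_\nu$ for some $\nu=\beth_\nu>\alpha$. Clause (a) fails, so by \eqref{local} there is $v\in V_\alpha$ with $g(i,v)=\alpha$. Since $i<\alpha$, the ordinal $\alpha$ is not in the club of limit ordinals $\delta$ with $g[\delta\times V_\delta]\subseteq\delta$. So this club is disjoint from $S_A$.

Conversely, suppose that $S_A$ is disjoint from a club. Let $f$ be a transversal of $S_A$, by Lemma~\ref{trans}. For each candidate $w$ that is not full, choose a set $y_w\notin w$ that is a subset of an element of $w$. Let
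\[
X=\{(0,\alpha,f(\alpha)):\alpha\in S_A\}\cup\{(1,w,x):w\text{ is a non-full candidate},\ x\in y_w\}.
\]
Then ($\varphi$1) holds. For $i\in A$, full candidates satisfy (b) by \eqref{local}, and the other candidates satisfy (a). So $Z=A\times X$ works.
\end{proof}

\section{Proof of Theorem~\ref{A} and its corollaries}

Fix $M$ and $I$, and work in a minimal ground $W$ for $M$. Let $J=\kappa\times\kappa$. A condition is a pair $p=(w^p,c^p)\in V_\kappa$ such that:
\begin{itemize}
\item $w^p$ is a function whose domain is an ordinal;
\item $c^p$ is a function with domain $s^p\subseteq J$;
\item each $c^p(i,\xi)$ is a nonempty set of ordinals that is disjoint from $S_i$ and contains the supremum of each of its nonempty subsets.
\end{itemize}
Put $q\le p$ if $w^q\supseteq w^p$, $s^q\supseteq s^p$, and $c^q(j)$ end-extends $c^p(j)$ for each $j\in s^p$. This defines $\PP$.

Say that $p$ \emph{passes} $\gamma$ if $\max c^p(j)>\gamma$ for all $j\in s^p$. Adding a large successor ordinal to each $c^p(j)$ gives an extension that passes $\gamma$ and has the same $s^p$. For $a\subseteq\kappa$, let $p\res a=(w^p,c^p\res(a\times\kappa))$ and $\PP_a=\{p\res a:p\in\PP\}$.

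We use the following construction of lower bounds twice.
\begin{quote}
$(*)$ Let $\langle\alpha_\xi:\xi<\rho\rangle$ be strictly increasing, of limit length, with supremum $\alpha<\kappa$. Let $\langle p_\xi:\xi<\rho\rangle$ be descending in $\PP_a\cap V_\alpha$, with $p_{\xi+1}$ passing $\alpha_\xi$. If $\alpha\notin S_a$, then the sequence has a lower bound in $\PP_a\cap V_{\alpha+\omega}$.
\end{quote}
To see this, take unions coordinatewise. Each resulting set of ordinals is closed below $\alpha$ and has supremum $\alpha$. Add $\alpha$ to each of them.

\begin{lemma}
$\PP$ is distributive.
\end{lemma}

\begin{proof}
Let $p\in\PP$, and let $\langle D_\xi:\xi<\theta\rangle$ be dense open sets, where $\theta<\kappa$. There is a club $C$ of limit ordinals $\alpha$ with $p\in V_\alpha$ and the following property: for all $q\in\PP\cap V_\alpha$, $\xi<\theta$ and $\gamma<\alpha$, some $r\le q$ in $D_\xi\cap V_\alpha$ passes $\gamma$.

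By Lemma~\ref{fat}, there is a continuous strictly increasing sequence $\langle\alpha_\xi:\xi\le\theta\rangle$ in $C\cap d^{-1}\{0\}$. Fix a well-ordering of $V_{\alpha_\theta+\omega}$, and use it to choose a descending sequence of conditions $p_\xi\in V_{\alpha_\xi+\omega}$ for $\xi\le\theta$. Start with $p_0=p$. Given $p_\xi$, which lies in $V_{\alpha_{\xi+1}}$, choose $p_{\xi+1}\in D_\xi\cap V_{\alpha_{\xi+1}}$ passing $\alpha_\xi$. At limits apply $(*)$ with $a=\kappa$; this is possible because $d(\alpha_\xi)=0$. Then $p_\theta\le p$ belongs to every $D_\xi$.
\end{proof}

Let $\GG$ consist of the permutations of $J$ that preserve the first coordinate. They act by $\pi p=(w^p,c^p\circ\pi^{-1})$. The supports are the sets $a\times\kappa$ with $a\in I$.

Fix a generic $G$ and form $\NN$. By density, $\bigcup_{p\in G}w^p$ maps $\Ord^M$ onto $M$, and its canonical name is fixed by $\GG$. Lemma~\ref{sym} shows that $(M,\NN)\models\KM$. It also gives the assertion about $\DC_\theta$, because every $\theta$-sequence from $I$ in $W$ belongs to $M$.

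\begin{lemma}\label{restrict}
If $p\Vdash\psi$ and all names in $\psi$ are supported by $a\times\kappa$, then $p\res a\Vdash\psi$.
\end{lemma}

\begin{proof}
Let $q\le p\res a$. Choose $\delta<\kappa$ above all second coordinates occurring in $s^p\cup s^q$. Let $\pi$ interchange $(i,\xi)$ and $(i,\delta+\xi)$ for $i\notin a$ and $\xi<\delta$, and fix everything else. Then $\pi p$ forces $\psi$ and is compatible with $q$. So the conditions forcing $\psi$ are dense below $p\res a$.
\end{proof}

By Lemma~\ref{phi}, the next lemma completes the proof of Theorem~\ref{A}.

\begin{lemma}
In $(M,\NN)$, for every class $A$ of ordinals, $S_A$ is disjoint from a club class if and only if $A$ is a set in $I$.
\end{lemma}

\begin{proof}
Suppose $A\in I$. For $i\in A$, let $C_i$ be the union of the sets $c^p(i,0)$ for $p\in G$. By density, $C_i$ is a club class, and it is disjoint from $S_i$. The canonical name for $\langle C_i:i\in A\rangle$ is supported by $A\times\kappa$. The intersection of this set-indexed family of clubs is a club in $\NN$ disjoint from $S_A$.

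Conversely, let $C\in\NN$ be a club with a name $\dot C$ supported by $a\times\kappa$, where $a\in I$. We show that $C$ meets $S_i$ for every $i\notin a$. It will follow that if $C\cap S_A=\varnothing$, then $A\subseteq a$, and so $A\in I$.

Fix $i\notin a$ and any $p$ forcing that $\dot C$ is club. By Lemma~\ref{restrict}, $p\res a$ forces this too. By the same lemma, for each $q\le p\res a$ in $\PP_a$ and each $\gamma<\kappa$, there are $\gamma'>\gamma$ and $r\le q$ in $\PP_a$ such that $r$ passes $\gamma$ and forces $\gamma'\in\dot C$. Let $D$ be a club of limit ordinals $\alpha$ such that $p\in V_\alpha$ and such $r,\gamma'$ can be found in $V_\alpha$ whenever $q,\gamma\in V_\alpha$.

By Lemma~\ref{fat}, there is a continuous strictly increasing sequence $\langle\alpha_n:n\le\omega\rangle$ in $D\cap S_i$. Put $\alpha=\alpha_\omega$. Using a well-ordering of $V_\alpha$, choose
\[
p\res a=p_0\ge p_1\ge\cdots\quad\text{in }\PP_a\cap V_\alpha
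\]
so that $p_{n+1}$ passes $\alpha_n$ and forces some ordinal between $\alpha_n$ and $\alpha$ into $\dot C$. Since $\alpha\in S_i$ and $i\notin a$, we have $\alpha\notin S_a$. So $(*)$ gives a lower bound $q\in\PP_a$. This condition forces $\alpha\in\dot C$ and is compatible with $p$. By genericity, $C$ meets $S_i$.
\end{proof}

Corollary~\ref{cor:main} is immediate. For the other two corollaries, let $I$ be the ideal of finite sets of ordinals of $M$.

\begin{proof}[Proof of Corollary~\ref{cor:ult}]
Work in $(M,\NN)$, and let $U$ be a nonprincipal ultrafilter on a set $D$. In the internal ultrapower, sets are represented by functions $g$ on $D$ and classes by classes $Y$, with
\[
[g]\in[Y]\iff\{t\in D:g(t)\in Y_t\}\in U.
\]
The usual proof of \L o\'s's theorem applies to formulas without class quantifiers.

We claim that, for $g:D\to\Ord$, the ultrapower satisfies $\exists X\,\varphi([g],X)$ if and only if $g$ is constant on a set in $U$. The backward direction holds because every singleton is in $I$. For the forward direction, let $[Y]$ be a witness, so that $B=\{t\in D:\varphi(g(t),Y_t)\}\in U$. Choosing one $t\in B$ for each value in $g[B]$ gives a class $Z$ with $\varphi(i,Z_i)$ for all $i\in g[B]$. So $g[B]$ is finite, which proves the claim.

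Suppose now that some class $[Y]$ of the ultrapower consists exactly of its ordinals $i$ satisfying $\exists X\,\varphi(i,X)$. By the claim, $\{t\in D:i\in Y_t\}\in U$ for every ordinal $i$. Let $B$ be the set of $t\in D$ for which $Y_t\cap\Ord$ is unbounded. By replacement, some ordinal belongs to no $Y_t$ with $t\in D\setminus B$. Hence $B\in U$. By recursion along a well-ordering of $D$, choose an injective $g:D\to\Ord$ with $g(t)\in Y_t$ for all $t\in B$. Then $[g]\in[Y]$, but $g$ is not constant on any set in $U$. This contradicts the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complexity}]
Let $\chi$ be the given sentence, and take a $\KM$-universe $M\models\Gamma$. For $a\in I$, let $\NN_a$ be the symmetric extension obtained from the same $G$ and the ideal of subsets of $a$. Then $\NN=\bigcup_{a\in I}\NN_a$. By the proof of Theorem~\ref{A}, all these families give models of $\KM+\Gamma$. Moreover, $\chi$ holds in $(M,\NN)$ and fails in every $(M,\NN_a)$.

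If $\psi$ is first-order and $\exists X\,\forall Y\,\psi$ holds in $(M,\NN)$, then it holds in any $(M,\NN_a)$ containing a witness $X$. So no such sentence is equivalent to $\chi$ over $\KM+\Gamma$.
\end{proof}

\section{Proofs of Theorems~\ref{B} and~\ref{C}}

Fix $M$, $\lambda$ and $\mu$ as in Theorem~\ref{B}, so that $\lambda\le\kappa$. Work in a ground $W$ for $M$ with a definable well-ordering. All choices in $W$ are made using that well-ordering.

\subsection{The symmetric system}
Let $\Lambda=\kappa\times\kappa$ and $\Lambda_\eta=\eta\times\kappa$. We call the elements of $\Lambda$ \emph{letters}. Let $J$ be the set of sequences of letters of successor length less than $\lambda$.

A \emph{tree} is a subset of $J$ closed under initial segments of successor length. It is \emph{bounded} if all its letters lie in one $\Lambda_\eta$ with $\eta<\kappa$. A \emph{long branch} of a tree $a$ is a function $B:\lambda\to\Lambda$ with $B\res(\xi+1)\in a$ for all $\xi<\lambda$.

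The supports are the bounded trees that have no long branch in $W$ and have size less than $\mu$. If $\mu=\infty$, there is no restriction on size. By regularity, a union of fewer than $\lambda$ supports is a support. The initial segments in $J$ of a single $t\in J$ form a support.

Let $\GG$ be the group of automorphisms of $(\Lambda^{<\lambda},\subseteq)$ that map $\Lambda_\zeta^{<\lambda}$ onto itself for all sufficiently large $\zeta<\kappa$. These automorphisms preserve length, permute $J$, and send supports to supports.

A condition is a pair $p=(\tau^p,f^p)\in V_\kappa$. Here $\tau^p$ is a function on an ordinal $\alpha^p$, called the \emph{height} of $p$, and $f^p$ is a function from a tree $s^p$ to subsets of $\alpha^p$. For $t\in s^p$ and $\beta\le\alpha^p$, write
\[
e^p(t,\beta)=\langle f^p(t\res(\xi+1))\cap\beta:\xi<\dom t\rangle.
\]
Put $q\le p$ if
\begin{itemize}
\item $\tau^q\supseteq\tau^p$ and $s^q\supseteq s^p$;
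\item $f^q(t)\cap\alpha^p=f^p(t)$ for all $t\in s^p$;
\item $e^q(t,\beta)\in\tau^q(\beta)$ whenever $t\in s^p$ and $\alpha^p\le\beta<\alpha^q$.
\end{itemize}
This defines a partial order $\PP$. The coordinatewise union of a descending sequence of length less than $\kappa$ is a lower bound. So $\PP$ is ${<}\kappa$-closed, and hence distributive. The group acts by $\pi p=(\tau^p,f^p\circ\pi^{-1})$. This action preserves the order, because $e^{\pi p}(\pi t,\beta)=e^p(t,\beta)$.

We can extend a condition by enlarging its tree and assigning arbitrary values to the new nodes. We can also raise its height and end-extend its values arbitrarily, putting the required sequences into the new sets $\tau(\beta)$.

Fix a generic $G$, and put
\[
T=\bigcup_{p\in G}\tau^p,\qquad x_t=\bigcup\{f^p(t):p\in G,\ t\in s^p\}\quad(t\in J).
\]
The canonical names satisfy $\pi\dot T=\dot T$ and $\pi\dot x_t=\dot x_{\pi t}$. So $\NN$ contains $T$ and, for each $t\in J$, the sequence $\langle x_{t\res(\xi+1)}:\xi<\dom t\rangle$. By density, the $x_t$ are pairwise distinct, and every ordinal of $M$ is the minimum of $x_t$ for some $t$ of length one.

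The ground contains a bijection $\kappa\to V_\kappa$. By Lemma~\ref{sym}, $(M,\NN)$ and $(M,\NN^+)$ satisfy $\KM$, and $(M,\NN)$ satisfies $\DC_\theta$ for every $\theta<\lambda$.

\subsection{Three lemmas}
For a successor ordinal $\ell$, call a class $Y$ \emph{$\ell$-marked} if $Y_\xi\subseteq\Ord$ for all $\xi<\ell$ and
\[
\langle Y_\xi\cap\beta:\xi<\ell\rangle\in T(\beta)\quad\text{for all sufficiently large }\beta.
\]
This is a first-order property in the parameter $T$.

\begin{lemma}\label{marked}
A class $Y\in\NN^+$ is $\ell$-marked if and only if there is $t\in J$ of length $\ell$ such that $Y_\xi=x_{t\res(\xi+1)}$ for all $\xi<\ell$.
\end{lemma}

\begin{proof}
If such a $t$ exists, take $p\in G$ with $t\in s^p$. The definition of the order gives the required membership for all $\beta\ge\alpha^p$.

For the converse, use forcing for $\NN^+$. Suppose that $p_0$ forces that $\dot Y$ is $\ell$-marked, with the membership holding for all $\beta\ge\beta_0$, and that no such $t$ exists. We may assume $\alpha^{p_0}\ge\beta_0$.

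Given $p_n$, use closure to find an extension that decides, for each $t\in s^{p_n}$ of length $\ell$, a pair $(\xi,\delta)$ with $\xi<\ell$ and $\delta\in\dot Y_\xi\mathbin{\triangle}\dot x_{t\res(\xi+1)}$. Choose $\gamma_n<\kappa$ above $\alpha^{p_n}$ and all these $\delta$. Extend further to a condition $p_{n+1}$ of height at least $\gamma_n$ that decides $\langle\dot Y_\xi\cap\gamma_n:\xi<\ell\rangle$.

Let $q$ be the union of the $p_n$ for $n<\omega$. Its height is $\alpha=\sup_n\gamma_n$, and it decides $\langle\dot Y_\xi\cap\alpha:\xi<\ell\rangle$ to be some $y$. Every $t\in s^q$ belongs to some $s^{p_n}$, so $y\ne e^q(t,\alpha)$. Extend $q$ to height $\alpha+1$ by keeping $f^q$ and setting
\[
\tau(\alpha)=\{e^q(t,\alpha):t\in s^q\}.
\]
This extension forces $y\notin\dot T(\alpha)$, a contradiction.
\end{proof}

\begin{lemma}\label{move}
In $W$, let $a$ be a support and $Q\subseteq V_\kappa$. For each $z\in Q$, let $b_z$ be a support and $q_z$ a condition. There is a sequence $\langle\pi_z:z\in Q\rangle$ in $\fix(a)$ such that:
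\begin{enumerate}
\item[(i)] $\pi_zt\notin s^{q_z}$ for all $t\in s^{q_z}\setminus a$, and $\pi_zq_z$ is compatible with $q_z$;
\item[(ii)] $a\cup\bigcup_{z\in Q}\pi_z[b_z]$ is a bounded tree without long branches;
\item[(iii)] if $a=\varnothing$ and $z\ne z'$, then no node of $\pi_z[b_z]$ has the same first letter as a node of $\pi_{z'}[b_{z'}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let all letters of $a$ lie in $\Lambda_\eta$. Choose pairwise disjoint sets $K_z\subseteq\{\eta\}\times\kappa$ of size $\kappa$. Remove from $K_z$ the letters occurring in $s^{q_z}$; there are fewer than $\kappa$ of these. For $u\in\Lambda^{<\lambda}$, put $A_u=\{\sigma:u^\frown\sigma\in a\}$, a subset of $\Lambda_\eta$.

Fix $z$. Take $\zeta$ with $\eta<\zeta<\kappa$ such that all letters of $b_z\cup s^{q_z}$ lie in $\Lambda_\zeta$. For each $u$, choose a permutation $\rho_u$ of $\Lambda$ that is the identity on $A_u$ and outside $\Lambda_{\zeta+1}$, and that maps $\Lambda_\zeta\setminus A_u$ onto $K_z$. This is possible because $\Lambda_\zeta\setminus A_u$, $K_z$, and their complements in $\Lambda_{\zeta+1}\setminus A_u$ all have size $\kappa$. Define
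\[
(\pi_zu)(\xi)=\rho_{u\res\xi}(u(\xi)).
\]
This map can be inverted by recursion on $\xi$, so it is an automorphism of $\Lambda^{<\lambda}$. It preserves $\Lambda_{\zeta'}^{<\lambda}$ for all $\zeta'>\zeta$ and fixes $a$ pointwise. Thus $\pi_z\in\fix(a)$. By construction,
\begin{equation}\label{fresh}
t\in b_z\cup s^{q_z},\quad \xi<\dom t,\quad t\res(\xi+1)\notin a\quad\Longrightarrow\quad(\pi_zt)(\xi)\in K_z.
\end{equation}

This gives (iii) and the first part of (i). It follows that $\pi_z$ fixes every node of $s^{q_z}\cap\pi_z[s^{q_z}]$. So $q_z$ and $\pi_zq_z$ agree on their common nodes. They also have the same $\tau$, so their coordinatewise union extends both.

The tree in (ii) has all its letters in $\Lambda_{\eta+1}$, by \eqref{fresh}. Suppose it has a long branch $B$. Since $a$ has none, there is $\xi$ with $B\res(\xi+1)\notin a$. For each $\xi'\ge\xi$, the node $B\res(\xi'+1)$ lies in some $\pi_z[b_z]$, and then \eqref{fresh} gives $B(\xi)\in K_z$. Hence $z$ is the same for all $\xi'\ge\xi$. So $B$ is a long branch of the support $\pi_z[b_z]$, a contradiction.
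\end{proof}

\begin{lemma}\label{support}
If $x_t$ has a name supported by $a$, then $t\in a$.
\end{lemma}

\begin{proof}
Suppose that $t\notin a$, that $a$ supports $\dot Y$, and that $q\Vdash\dot Y=\dot x_t$. We may assume $t\in s^q$. Lemma~\ref{move}(i) gives $\pi\in\fix(a)$ such that $\pi t\ne t$ and $\pi q$ is compatible with $q$. A common extension forces $\dot x_t=\dot Y=\dot x_{\pi t}$, which is impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}
We already know that $(M,\NN)$ satisfies $\KM$ and $\DC_\theta$ for $\theta<\lambda$. Three assertions remain.

\smallskip
\noindent\emph{$\DC_\lambda$ fails.}
Let $\psi(\xi,X,Y)$ say:
\begin{quote}
if $X$ is $(\eta+1)$-marked for every $\eta<\xi$, then $(X\res\xi)\cup(\{\xi\}\times Y)$ is $(\xi+1)$-marked.
\end{quote}
Suppose that $\xi<\lambda$ and $X\in\NN$ satisfies the antecedent. Lemma~\ref{marked} gives a node of length $\eta+1$ for each $\eta<\xi$. Because the $x_t$ are distinct, these nodes are unique and form a chain. Their union $u\in\Lambda^\xi$ belongs to $M$, by replacement in $(M,\NN^+)$. For any letter $\sigma$, the class $Y=x_{u^\frown\sigma}\in\NN$ satisfies $\psi(\xi,X,Y)$. So the hypothesis of $\DC_\lambda$ holds.

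Suppose that $Z\in\NN$ satisfies its conclusion, and let $a$ support a name for $Z$. By induction, $Z$ is $(\xi+1)$-marked for every $\xi<\lambda$. As above, there is $B:\lambda\to\Lambda$ in $\NN^+$ with $Z_\xi=x_{B\res(\xi+1)}$ for all $\xi<\lambda$. Every section of $Z$ has a name supported by $a$. By Lemma~\ref{support}, $B$ is a long branch of $a$.

If $\lambda<\kappa$, then $B\in M$, a contradiction. If $\lambda=\kappa$, take a condition forcing, for $\NN^+$, that some name $\dot B$ is a long branch of $a$. By closure, we can build in $W$ a descending $\kappa$-sequence below this condition that decides the successive values of $\dot B$. The decided values form a long branch of $a$ in $W$, again a contradiction.

\smallskip
\noindent\emph{$\CC_\theta$ holds for $\theta<\mu$.}
Here $\theta\le\kappa$. Let $p\in G$ force $\forall\xi{<}\theta\,\exists Y\,\psi(\xi,Y)$, and let $a$ support the names of the class parameters. In $W$, put
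\[
Q=\{(\xi,q):\xi<\theta\text{ and }q\Vdash\psi(\xi,\dot Y)\text{ for some symmetric }\dot Y\}.
\]
For $z=(\xi,q)\in Q$, put $q_z=q$, and choose such a name $\dot Y_z$ and a support $b_z$ for it. Take $\pi_z$ from Lemma~\ref{move}. Since $\pi_z$ fixes the names of the parameters,
\[
\pi_zq_z\Vdash\psi(\xi,\pi_z\dot Y_z).
\]
For fixed $\xi$, the conditions $q$ with $(\xi,q)\in Q$ are dense below $p$, and each is compatible with $\pi_{(\xi,q)}q$. By genericity, for every $\xi<\theta$ there is therefore some $z=(\xi,q)\in Q$ with $\pi_zq_z\in G$.

If $\mu=\infty$, let $Q'=Q$. Otherwise $\theta<\kappa$, and we choose in $(M,\NN^+)$ one such $z$ for each $\xi<\theta$. The chosen elements form a set $Q'\in M$ of size less than $\mu$. In either case $Q'\in W$, and
\[
b=a\cup\bigcup_{z\in Q'}\pi_z[b_z]
\]
is a support. This follows from Lemma~\ref{move}(ii) and, when $\mu\ne\infty$, the regularity of $\mu$. The join $\bigoplus_{z\in Q'}\pi_z\dot Y_z$ is supported by $b$, so its value $Y$ belongs to $\NN$. For every $\xi<\theta$, some section $Y_z$ satisfies $\psi(\xi,Y_z)$. Comprehension and global choice in $(M,\NN)$ select one such section for each $\xi$, giving the required $Z$.

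\smallskip
\noindent\emph{$\CC_\mu$ fails if $\mu\ne\infty$.}
For every $\xi<\mu$ there is a $1$-marked $Y\in\NN$ with $\min Y_0=\xi$. Suppose that a class $Z$ choosing such witnesses has a name supported by $a$. By Lemmas~\ref{marked} and~\ref{support}, each $(Z_\xi)_0$ equals $x_t$ for a unique $t\in a$. This gives an injection of $\mu$ into $a$ in $(M,\NN^+)$. But $a$ is a set in $M$ of size less than $\mu$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{C}}
Use the same forcing and group with $\lambda=\omega$, but fewer supports. A support is now a bounded tree $a$ such that, for each letter $\sigma$, the lengths of the nodes of $a$ beginning with $\sigma$ are bounded in $\omega$. This family is closed under finite unions and under $\GG$, so the resulting $(M,\NN)$ satisfies $\KM$. Its members are supports in the earlier sense with $\mu=\infty$, so Lemmas~\ref{marked}--\ref{support} still apply.

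For a formula with only set parameters, repeat the proof of class choice above with $\theta=\kappa$, $a=\varnothing$ and $Q'=Q$. By parts (ii) and (iii) of Lemma~\ref{move}, the tree $\bigcup_{z\in Q}\pi_z[b_z]$ is a support in the new sense. So $\CC_\Ord$ holds for this formula.

Now fix a letter $\sigma$. For every $n<\omega$ there is an $(n+1)$-marked $Y\in\NN$ with $Y_0=x_{\langle\sigma\rangle}$. This condition on $Y$ is first-order in $T$ and $x_{\langle\sigma\rangle}$, which can be coded as one class. Suppose that a class choosing such witnesses has a name supported by $a$. By Lemmas~\ref{marked} and~\ref{support}, $a$ contains nodes of every positive finite length beginning with $\sigma$. This contradicts the definition of a support. \qed

\end{document}
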